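\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CW}{C_{WWL}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{On the Capacity of Time-Space Constrained Codes\\ for Phase-Change Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(\alpha,\beta,p)$-constrained code limits the heat in a phase-change memory by allowing at most $p$ changes among any $\beta$ contiguous cells during any $\alpha$ consecutive writes. Qin, Yaakobi, and Siegel bounded the capacity of these codes by the capacity of a two-dimensional constraint, and they showed that the bound is tight for $\alpha=1$.

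We prove that the bound is tight in no other nontrivial case. More precisely, an encoder that reads the last $k$ memory states can approach it if and only if $k\geq\alpha$. We then study the original model, in which only the current state is read. We determine its capacity exactly for $\alpha=2$ and all $\beta$ and $p$, and for $p=1$, every $\alpha$, and all $\beta\geq 2^{7\alpha}$. When $\beta=1$ or $p=1$, we also determine it up to $o(1/\alpha)$ as $\alpha\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A phase-change memory (PCM) is programmed by heating its cells. When many cells in a small region are programmed within a short time, the heat builds up and later operations become less accurate. Jiang, Bruck, and Li~\cite{JBL} proposed to control this effect with \emph{$(\alpha,\beta,p)$-constrained codes}, in which any $\beta$ contiguous cells undergo at most $p$ changes during any $\alpha$ consecutive writes. They built $(\alpha,1,1)$-constrained codes from write-once memory (WOM) codes~\cite{RS}, and they gave upper bounds on the rate for the parameters $(\alpha,1,1)$ and $(1,\beta,1)$.

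Qin, Yaakobi, and Siegel~\cite{QYS} studied the capacity $C(\alpha,\beta,p)$ for general parameters. They proved that
\begin{equation}\label{eq:old}
C(\alpha,\beta,p)\leq C_{2D}(\alpha,\beta,p),
\end{equation}
where $C_{2D}$ is the capacity of the binary arrays with at most $p$ ones in each $\alpha\times\beta$ rectangle. For $\alpha=1$ they proved equality, so that $C(1,\beta,p)$ is the capacity $\CW(\beta,p)$ of the one-dimensional window-weight-limited (WWL) constraint. Their lower bounds for general $\alpha$ include $p/(\alpha\beta)$, $\CW(\beta,p)/\alpha$, and
\begin{equation}\label{eq:wom}
C(\alpha,\beta,p)\geq\frac{p\log_2(t+1)}{\beta(\alpha+t)}\qquad\text{for integers $t\geq1$ with $(p-1)t\leq\alpha$}
\end{equation}
(see~\cite[Theorems 7 and 8]{QYS}). To our knowledge these bounds have not been improved, and the capacity has not been found for any triple with $\alpha\geq2$ and $p<\alpha\beta$.

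The difficulty for $\alpha\geq2$ is that the encoder reads only the current state, whereas the constraint depends on earlier states. Chee et al.~\cite{ELM} met a similar issue for endurance-limited memories, where the total number of changes of each cell is bounded. They showed that an encoder that knows the programming counts attains the counting bound. They left open the model in which the encoder and the decoder both read only the current state.

In this paper, we prove the following results.
\begin{enumerate}
\item Let $p<\alpha\beta$. Codes whose encoder reads the last $k$ states have capacity $C_{2D}(\alpha,\beta,p)$ if and only if $k\geq\alpha$. In particular, \eqref{eq:old} is strict whenever $\alpha\geq2$ (Corollary~\ref{cor:depth}).
\item For all $\beta$ and $p$ (Corollary~\ref{cor:two}),
\[
C(2,\beta,p)=\tfrac12\CW(\beta,\lfloor p/2\rfloor)+\tfrac12\CW(\beta,\lceil p/2\rceil).
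\]
\item For all $\alpha$ and all $\beta\geq2^{7\alpha}$,
\[
C(\alpha,\beta,1)=\CW(\beta,1)/\alpha .
\]
A threshold that is exponential in $\alpha$ is necessary (Corollary~\ref{cor:one}).
\item If $\beta$ and $p$ are fixed and one of them equals $1$, then, as $\alpha\to\infty$ (Corollary~\ref{cor:asym}),
\[
C(\alpha,\beta,p)=\frac{p}{\alpha\beta}\Big(\log_2\frac{\alpha}{e\ln\alpha}+o(1)\Big).
\]
\end{enumerate}
We do not determine the capacity for every triple. For example, we show only that $0.347\leq C(3,1,1)\leq0.406$.

Two of our tools come from earlier work. Our general construction combines the parallel encoding of Halevy and Roth~\cite{HR} and Tal, Etzion, and Roth~\cite{TER} with random binning, as used for write-efficient memories by Ahlswede and Zhang~\cite{AZ}. The converse for $\alpha=2$ is a Brunn--Minkowski type inequality for integer flows. It builds on the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}, in the entropic form due to Gozlan, Roberto, Samson, and Tetali~\cite{GRST}. Approximate inequalities of this type for flows were obtained by Barvinok~\cite{Bar}.

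Section~\ref{sec:prelim} defines the model. Section~\ref{sec:upper} gives the upper bounds, with the three longer proofs deferred to the appendices. Section~\ref{sec:lower} gives the constructions and derives the four results above.

\section{Preliminaries}\label{sec:prelim}

From now on, $\log$ is to base $2$, and $[i:j]=\{i,\ldots,j\}$. The memory has $n$ binary cells. Its state after the $i$-th write is $v_i\in\{0,1\}^n$, and $v_i=0$ for $i\leq0$. We identify a sequence of states with the array whose $i$-th row is the \emph{change vector} $v_i\oplus v_{i-1}$. The positive integers $\alpha,\beta,p$ are fixed.

\begin{definition}
A binary array is \emph{legal} if every rectangle with at most $\alpha$ rows and at most $\beta$ columns contains at most $p$ ones. If $c(T,n)$ is the number of legal $T\times n$ arrays, then
\[
C_{2D}(\alpha,\beta,p)=\lim_{T,n\to\infty}\frac{\log c(T,n)}{Tn}.
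\]
\end{definition}

\begin{definition}
A code of \emph{depth} $k$ consists of an encoder $\mathcal E_i$ and a decoder $\mathcal D_i$ for each $i\geq1$. On the $i$-th write, a message $m_i\in[1:M_i]$ produces the state
\[
v_i=\mathcal E_i(m_i,v_{i-k},\ldots,v_{i-1}),\qquad\text{and}\qquad \mathcal D_i(v_i)=m_i .
\]
The state sequence produced by a sequence of messages is called a \emph{trajectory}, and every trajectory must be legal. The rate is $R=\lim_{T\to\infty}\frac1{Tn}\sum_{i\leq T}\log M_i$. The capacity $C^{(k)}(\alpha,\beta,p)$ is the limit, as $n\to\infty$, of the supremum of these rates.
\end{definition}

The limit in $n$ exists because codes can be placed side by side, separated by $\beta-1$ idle cells. The model of~\cite{QYS} is that of depth $1$, so $C=C^{(1)}$. We count the first write in the constraint, which does not affect the capacity. Distinct message sequences give distinct trajectories, and so the counting proof of~\eqref{eq:old} gives $C^{(k)}\leq C_{2D}$ for every $k$.

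Let $N=n+\beta-1$. For $w\in[1:N]$, \emph{window} $w$ is the set of cells $[w-\beta+1:w]\cap[1:n]$. Thus cell $j$ lies in the $\beta$ windows $j,\ldots,j+\beta-1$. We write $x(w)$ for the weight of $x\in\{0,1\}^n$ in window $w$, and we let
\[
\cS_n(\beta,q)=\{x\in\{0,1\}^n: x(w)\leq q\text{ for all }w\},\qquad
\CW(\beta,q)=\lim_{n\to\infty}\frac{\log|\cS_n(\beta,q)|}{n}.
\]
This capacity is the logarithm of the largest eigenvalue of an explicit matrix~\cite[Theorem 2]{QYS}, and $\CW(\beta,0)=0$.

A vector $x\in\cS_n(\beta,1)$ can be viewed as a tiling of $[1:N]$. There is a \emph{long tile} $[j:j+\beta-1]$ for each $j$ with $x_j=1$. The windows in long tiles are \emph{covered} by $x$, and every other window is a \emph{short tile}. If $a,b>0$ and $a+b=1$, then for the tilings of any interval,
\begin{equation}\label{eq:kraft}
\sum_{\text{tilings}}a^{\#\text{short tiles}}\,b^{\#\text{long tiles}}\leq1 .
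\end{equation}
Indeed, when tiles are laid from left to right independently with probabilities $a$ and $b$, the terms are probabilities of disjoint events. We let $\lambda>1$ and $\gamma$ be defined by
\[
\lambda^{-1}+\lambda^{-\beta}=1,\qquad \gamma=\log\lambda=\CW(\beta,1).
\]
Since $\lambda^\beta=\lambda/(\lambda-1)$, we have $\beta\gamma=\log(\beta/\ln\beta)+o(1)$ as $\beta\to\infty$.

All of our upper bounds rest on the next observation.

\begin{lemma}\label{lem:splice}
Suppose that two trajectories of a code of depth $k$ have the same states at times $t-k+1,\ldots,t$. Then their \emph{splice}, which follows the first up to time $t$ and the second afterwards, is a trajectory.
\end{lemma}
\begin{IEEEproof}
Use the messages of the first trajectory up to time $t$ and those of the second afterwards.
\end{IEEEproof}

For a code of depth $1$, we let $X_t$ be the state at time $t$ when the messages are independent and uniform. For a bounded sequence $a_t$, we write $\avg{a_t}$ for the limit of $\frac1T\sum_{t\leq T}a_t$. Each proof involves finitely many such sequences, and we take $T\to\infty$ along a subsequence on which all their averages converge. The operation $\avg{\cdot}$ is linear, monotone, and invariant under shifts of $t$.

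\begin{lemma}\label{lem:avg}
For a code of depth $1$ and integers $a,b\geq0$,
\[
\avg{H(X_{t-a},\ldots,X_{t+b}\mid X_t)}=(a+b)nR .
\]
\end{lemma}
\begin{IEEEproof}
The states form a Markov chain with $H(X_i\mid X_{i-1})=\log M_i$. For $t\geq a$, the conditional entropy above therefore equals $H(X_{t-a})-H(X_t)+\sum_{i=t-a+1}^{t+b}\log M_i$. The first two terms cancel on average.
\end{IEEEproof}

We also use Gibbs' inequality: if $W$ takes values in a finite set $\Omega$ and $f$ is a real function on $\Omega$, then
\begin{equation}\label{eq:gibbs}
H(W)+\E f(W)\leq\log\sum_{x\in\Omega}2^{f(x)}.
\end{equation}

\section{Upper Bounds on the Capacity}\label{sec:upper}

In this section, we first improve~\eqref{eq:old} for all nontrivial parameters with $\alpha\geq2$. We then give sharper bounds for $\alpha=2$, for $p=1$, and for large $\alpha$.

\subsection{General Parameters}

\begin{theorem}\label{th:gap}
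Let $p<\alpha\beta$ and $1\leq k<\alpha$, and put $V=(5\alpha-2)(3\beta-2)$. Then
\[
C^{(k)}(\alpha,\beta,p)\leq C_{2D}(\alpha,\beta,p)-2^{-V}/V .
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $k=\alpha-1$. Choose a set $S\subseteq[0:\alpha-1]\times[1:\beta]$ of $p+1$ positions that meets both row $0$ and row $\alpha-1$. Let $S_-$ and $S_+$ be its parts in these two rows. Define two patterns of ones,
\[
P=(S\setminus S_+)\cup\big(S_--(\alpha,0)\big),\qquad
Q=(S\setminus S_-)\cup\big(S_++(\alpha,0)\big),
\]
each padded with zeros to fill the \emph{box} $[1-2\alpha:3\alpha-2]\times[2-\beta:2\beta-1]$. The box has $V$ positions. The patterns have two properties.

\emph{(i) Overwriting a box of a legal array by $P$ or $Q$ keeps the array legal.} Consider a rectangle with at most $\alpha$ rows and $\beta$ columns. If it contains no one of the new pattern, then it has gained no ones. Otherwise it lies inside the box, and reducing the row index modulo $\alpha$ maps its ones injectively into $S\setminus S_+$ or $S\setminus S_-$. Both sets have size at most $p$.

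\emph{(ii) The column sums of $P$ and $Q$, taken from the top of the box through row $i$, agree modulo $2$ for $i\in[0:\alpha-2]$ and for the last row.} This holds because the two copies of $S_-$ end in row $0$, and the two copies of $S_+$ begin in row $\alpha-1$.

Place $J=\lfloor T/(5\alpha-2)\rfloor\lfloor n/(3\beta-2)\rfloor$ disjoint boxes in a $T\times n$ array, aligned in a grid. For a legal array $A$, let $g(A)$ be the number of boxes that contain $P$ or $Q$. Call two arrays equivalent if they differ only by exchanging $P$ and $Q$ in some boxes. By (i), the class of $A$ consists of $2^{g(A)}$ legal arrays.

Each class contains at most one trajectory. Otherwise there are two equivalent trajectories and a box in which the first has $P$ and the second has $Q$. By (ii), they have the same states after each of the rows $0,\ldots,\alpha-2$ of this box. By Lemma~\ref{lem:splice}, their splice after row $\alpha-2$ is a trajectory. But the splice contains all of $S$, so it is not legal. Consequently, for a uniformly random legal array $A$,
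\[
\prod_{i\leq T}M_i\leq c(T,n)\,\E\,2^{-g(A)} .
\]

Given the entries of $A$ outside one box, the content of that box is uniform on a set of at most $2^V$ patterns. By (i), this set includes $P$ and $Q$. Hence the factor that the box contributes to $2^{-g(A)}$ has conditional mean at most $1-2^{-V}$. Removing these factors one at a time gives $\E\,2^{-g(A)}\leq(1-2^{-V})^J$. We take logarithms, divide by $Tn$, let $T$ and then $n$ tend to infinity, and use $\log(1-2^{-V})\leq-2^{-V}$.
\end{IEEEproof}

\subsection{Two Consecutive Writes}

For $\alpha=2$, any write that can lead to a state must be compatible with any write that can leave it. The next lemma solves the resulting extremal problem.

\begin{lemma}\label{lem:cross}
Let $\cP,\cQ\subseteq\{0,1\}^n$ satisfy $x(w)+y(w)\leq p$ for all $x\in\cP$, $y\in\cQ$, and $w\in[1:N]$. Then
\[
|\cP|\,|\cQ|\leq|\cS_n(\beta,\lfloor p/2\rfloor)|\,|\cS_n(\beta,\lceil p/2\rceil)| .
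\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:A}.
\end{IEEEproof}

\begin{theorem}\label{th:two}
For all $\beta$ and $p$,
\[
C(2,\beta,p)\leq\tfrac12\CW(\beta,\lfloor p/2\rfloor)+\tfrac12\CW(\beta,\lceil p/2\rceil).
\]
\end{theorem}
\begin{IEEEproof}
Given $X_t=v$, let $\cP$ and $\cQ$ be the sets of possible change vectors on writes $t$ and $t+1$. By Lemma~\ref{lem:splice}, every pair in $\cP\times\cQ$ occurs on a trajectory, so Lemma~\ref{lem:cross} applies. Together with Lemma~\ref{lem:avg}, this gives
\[
2nR=\avg{H(X_{t-1},X_{t+1}\mid X_t)}\leq\log|\cS_n(\beta,\lfloor p/2\rfloor)|+\log|\cS_n(\beta,\lceil p/2\rceil)| .
\]
Divide by $2n$ and let $n\to\infty$.
\end{IEEEproof}

\subsection{One Change per Rectangle}

For $p=1$ we have two bounds. The first holds for all $\beta$, and the second is optimal for large $\beta$.

\begin{theorem}\label{th:theta}
Let $\alpha\geq2$, and let $\theta>1$ satisfy $\theta^{-2}+\theta^{-\alpha\beta}=1$. Then $C(\alpha,\beta,1)\leq\log\theta$.
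\end{theorem}
\begin{IEEEproof}
Let $A_t$ be the set of windows in which some trajectory with state $X_t$ at time $t$ has a change on write $t+1$. Define $B_t$ in the same way for write $t$. Let $K_t$ be the set of windows covered by $X_t\oplus X_{t-1}$.

Given $X_t$, the long tiles of $X_{t+1}\oplus X_t$ lie in $A_t$. Apply~\eqref{eq:kraft} with $a=\theta^{-2}$ and $b=\theta^{-\alpha\beta}$ to each maximal interval of $A_t$. Then~\eqref{eq:gibbs} gives the first of the following inequalities, and the second is obtained in the same way:
\begin{align*}
H(X_{t+1}\mid X_t)&\leq\log\theta\cdot\E\big[2|A_t|+(\alpha-2)|K_{t+1}|\big],\\
H(X_{t-1}\mid X_t)&\leq\log\theta\cdot\E\big[2|B_t|+(\alpha-2)|K_{t}|\big].
\end{align*}
The sets $B_t,K_{t+1},\ldots,K_{t+\alpha-2},A_{t+\alpha-2}$ are pairwise disjoint. Otherwise, splicing at times $t$ and $t+\alpha-2$ would give a trajectory with two changes in one window during writes $t,\ldots,t+\alpha-1$. Hence $\avg{\E[|A_t|+|B_t|+(\alpha-2)|K_t|]}\leq N$. Adding the two inequalities and using Lemma~\ref{lem:avg}, we obtain $2nR\leq2N\log\theta$.
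\end{IEEEproof}

\begin{example}
Theorem~\ref{th:theta} gives $C(3,3,1)\leq0.2165$, whereas the bound in~\cite{QYS} is $0.25681$.
\end{example}

\begin{theorem}\label{th:one}
If $\alpha\geq2$ and $\beta\gamma\geq6(\alpha-1)$, then $C(\alpha,\beta,1)\leq\gamma/\alpha$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:B}.
\end{IEEEproof}

\subsection{Long Time Windows}

\begin{theorem}\label{th:asym}
Fix $\beta$ and $p$ with $\min\{\beta,p\}=1$. As $\alpha\to\infty$,
\[
C(\alpha,\beta,p)\leq\frac{p}{\alpha\beta}\Big(\log\frac{\alpha}{e\ln\alpha}+o(1)\Big).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

\section{Lower Bounds on the Capacity}\label{sec:lower}

In this section, we show that any family of legal sequences that is closed under splicing can be turned into a code with essentially no loss of rate. We then apply this to three families.

\begin{definition}
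A nonempty set $\cF$ of legal sequences $(v_1,\ldots,v_T)$ of states of $m$ cells is \emph{$k$-closed} if, whenever two members agree at times $t-k+1,\ldots,t$, their splice at time $t$ is also a member.
\end{definition}

The idea is to run many copies of $\cF$ in parallel, with prescribed frequencies of transitions. The number of available next states then does not depend on the past. Binning allows the decoder to work from the current state alone.

\begin{construction}\label{con:general}
Let $\cF$ be $k$-closed, and let $K$ be a multiple of $|\cF|$. The memory consists of $K$ \emph{strips} of $m$ cells, each followed by $\beta-1$ idle cells, so that $n=K(m+\beta-1)$. The code has a period of $T+\alpha(m+1)$ writes.

Let $(V_1,\ldots,V_T)$ be uniform on $\cF$, and put $U_i=(V_{i-k},\ldots,V_{i-1})$. Define the integers
\[
K_i(u)=K\Pr(U_i=u),\qquad K_i(u,v)=K\Pr(U_i=u,V_i=v).
\]
The \emph{context} of a strip is the list of its last $k$ states. States that precede the current period are read as zero. On the $i$-th write of a period, the encoder acts as follows.
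\begin{itemize}
\item Let $i\leq T$. A next state is \emph{admissible} if, for all $u$ and $v$, exactly $K_i(u,v)$ strips with context $u$ move to $v$. The encoder moves to an admissible state that $\mathcal D_i$ maps to the message. The map $\mathcal D_i$ is chosen in the proof below.
\item If $i=T+j\alpha$ with $j\in[1:m]$, the $j$-th cell of every strip is set to zero.
\item On all other writes, nothing changes.
\end{itemize}
\end{construction}

\begin{theorem}\label{th:general}
For every $k$-closed family $\cF$,
\[
C^{(k)}(\alpha,\beta,p)\geq\frac{\log|\cF|}{(T+\alpha(m+1))(m+\beta-1)} .
\]
\end{theorem}
\begin{IEEEproof}
By induction on $i$, exactly $K_i(u)$ strips have context $u$ before write $i$. The number of admissible states is therefore always
\[
L_i=\prod_u\frac{K_i(u)!}{\prod_vK_i(u,v)!}=2^{KH(V_i\mid U_i)-O(\log K)} .
\]
Since $\cF$ is $k$-closed, the same induction shows that each strip follows a member of $\cF$ during the first $T$ writes of a period. Each of the $m$ resetting writes changes at most one cell of a strip, and it is at least $\alpha$ writes away from every other active write. No window meets two strips. Hence all trajectories are legal.

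Let $M_i=\max\{1,\lfloor L_i/((k+1)n)\rfloor\}$, and choose $\mathcal D_i:\{0,1\}^n\to[1:M_i]$ uniformly at random. There are at most $2^{kn}$ possible sets of admissible states, and $M_i\leq2^n$. If $M_i>1$, the probability that one of these sets misses a message is at most
\[
2^{(k+1)n}e^{-L_i/M_i}\leq(2/e)^{(k+1)n}<1 .
\]
So a suitable $\mathcal D_i$ exists. Finally, $\sum_iH(V_i\mid U_i)\geq H(V_1,\ldots,V_T)=\log|\cF|$. Letting $K\to\infty$ proves the bound.
\end{IEEEproof}

\subsection{Encoders that Read Several States}

\begin{corollary}\label{cor:depth}
Let $p<\alpha\beta$. Then $C^{(k)}(\alpha,\beta,p)=C_{2D}(\alpha,\beta,p)$ if and only if $k\geq\alpha$. In particular, $C(\alpha,\beta,p)=C_{2D}(\alpha,\beta,p)$ if and only if $\alpha=1$.
\end{corollary}
\begin{IEEEproof}
The case $k<\alpha$ is Theorem~\ref{th:gap}. Let $k\geq\alpha$, and let $\cF$ be the family of all $c(T,m)$ legal sequences. In a splice of two members that agree on $k$ consecutive states, any $\alpha+1$ consecutive states belong to one of the two members. So $\cF$ is $k$-closed. Apply Theorem~\ref{th:general} with $T=m^2$, and let $m\to\infty$.
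\end{IEEEproof}

\subsection{Time Sharing}

Let $p_1,p_2,\ldots$ be a sequence of nonnegative integers with period $\alpha$ and $p_1+\cdots+p_\alpha=p$. Consider the sequences whose $i$-th change vector lies in $\cS_m(\beta,p_i)$ for every $i$. They are legal, and they form a $1$-closed family. Letting $T$ and then $m$ tend to infinity in Theorem~\ref{th:general}, we obtain
\begin{equation}\label{eq:share}
C(\alpha,\beta,p)\geq\frac1\alpha\sum_{i=1}^{\alpha}\CW(\beta,p_i).
\end{equation}
This bound can also be obtained by interleaving the $(1,\beta,p_i)$-constrained codes of~\cite{QYS}. Combining it with Theorem~\ref{th:two} settles the case $\alpha=2$.

\begin{corollary}\label{cor:two}
For all $\beta$ and $p$,
\[
C(2,\beta,p)=\tfrac12\CW(\beta,\lfloor p/2\rfloor)+\tfrac12\CW(\beta,\lceil p/2\rceil).
\]
\end{corollary}

\begin{example}
We have $C(2,1,1)=1/2$, although $C_{2D}(2,1,1)\approx0.694$. Also, $C(2,2,1)=\frac12\log\frac{1+\sqrt5}2\approx0.3471$, whereas the upper bound in~\cite{QYS} is $0.43431$.
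\end{example}

\subsection{Improvement over Time Sharing}

For $\alpha\geq3$, it can be better to let the parity of a strip record whether the strip has just been changed. The next construction is a variant of the WOM-based codes of~\cite{JBL,QYS} that needs no reset between phases.

\begin{construction}\label{con:parity}
Let $p=1$, and let $s$ and $t$ be positive integers. Take $m=s$ cells, and divide time into phases of $t+\alpha-1$ writes. Call a state \emph{ready} if its weight is even in an odd-numbered phase, or odd in an even-numbered phase. The family $\cF$ consists of the sequences that obey the following rules.
\begin{itemize}
\item On each of the first $t$ writes of a phase, a ready state either stays unchanged or changes in one cell.
\item No other changes occur.
\end{itemize}
\end{construction}

\begin{theorem}\label{th:parity}
For all positive integers $s$ and $t$,
\[
C(\alpha,\beta,1)\geq\frac{\log\big((st+\sqrt{s^2t^2+4})/2\big)}{(s+\beta-1)(t+\alpha-1)} .
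\]
\end{theorem}
\begin{IEEEproof}
Each phase has at most one change, and changes in different phases are at least $\alpha$ writes apart. So the sequences are legal. The allowed moves depend only on the time and the current state, so $\cF$ is $1$-closed.

From a state that is ready at the start of a phase, there are $st$ ways to start the next phase in a ready state, and one way to start it in a state that is not ready. A state that is not ready stays unchanged and is ready in the next phase. Thus $|\cF|$ grows per phase by the largest eigenvalue of $\left(\begin{smallmatrix}st&1\\1&0\end{smallmatrix}\right)$. Let $T\to\infty$ in Theorem~\ref{th:general}.
\end{IEEEproof}

The table compares the bounds on $C(\alpha,1,1)$, rounded to three decimals. Its first row is the larger of $1/\alpha$ and the best case of~\eqref{eq:wom}.
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$\alpha$ & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
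lower bound from \cite{QYS} & 0.333 & 0.290 & 0.258 & 0.235 & 0.216 & 0.201\\ \hline
lower bound, Theorem~\ref{th:parity} & 0.347 & 0.298 & 0.264 & 0.238 & 0.219 & 0.203\\ \hline
upper bound, Theorem~\ref{th:theta} & 0.406 & 0.347 & 0.306 & 0.276 & 0.252 & 0.232\\ \hline
upper bound from \cite{QYS} & 0.551 & 0.465 & 0.406 & 0.362 & 0.328 & 0.301\\ \hline
\end{tabular}
\end{center}

We can now locate the range in which time sharing is optimal for $p=1$. Recall that $\beta\gamma\sim\log\beta$.

\begin{corollary}\label{cor:one}
Let $\alpha\geq2$ and $\gamma=\CW(\beta,1)$.
\begin{enumerate}
\item If $\beta\gamma\geq6(\alpha-1)$, and in particular if $\beta\geq2^{7\alpha}$, then $C(\alpha,\beta,1)=\gamma/\alpha$.
\item If $\beta\gamma\leq\alpha/7-2$, then $C(\alpha,\beta,1)>\gamma/\alpha$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The equality follows from~\eqref{eq:share} and Theorem~\ref{th:one}. Since $\lambda^{-\beta}=1-\lambda^{-1}\leq\ln\lambda$, we have $\beta\leq\lambda^\beta\ln(\lambda^\beta)$. Thus $\beta\gamma<6(\alpha-1)$ implies $\beta<6(\alpha-1)2^{6(\alpha-1)}<2^{7\alpha}$.

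For the second part, take $s=\lceil\lambda^\beta\rceil$ and $t=8$ in Theorem~\ref{th:parity}. The numerator there exceeds $\log(8s)\geq\beta\gamma+3$. Since $1<\lambda\leq2$, we also have $(s-1)\gamma\leq\lambda\log\lambda/(\lambda-1)\leq2$. Hence
\[
C(\alpha,\beta,1)>\frac{\gamma(\beta\gamma+3)}{(\beta\gamma+2)(\alpha+7)},
\]
and the right side is at least $\gamma/\alpha$ when $\alpha\geq7(\beta\gamma+2)$.
\end{IEEEproof}

For large $\alpha$, it is the WOM-based codes of~\cite{QYS} that are asymptotically optimal.

\begin{corollary}\label{cor:asym}
Fix $\beta$ and $p$ with $\min\{\beta,p\}=1$. As $\alpha\to\infty$,
\[
C(\alpha,\beta,p)=\frac{p}{\alpha\beta}\Big(\log\frac{\alpha}{e\ln\alpha}+o(1)\Big).
\]
In particular, $C_{2D}(\alpha,1,1)-C(\alpha,1,1)=(\log e+o(1))/\alpha$.
\end{corollary}
\begin{IEEEproof}
For $t=\lfloor\alpha/\ln\alpha\rfloor$, we have $\frac{\alpha}{\alpha+t}\log(t+1)=\log\frac{\alpha}{\ln\alpha}-\log e+o(1)$. So~\eqref{eq:wom} matches Theorem~\ref{th:asym}. The last claim follows from $\alpha\,C_{2D}(\alpha,1,1)=\alpha\,\CW(\alpha,1)=\log\frac{\alpha}{\ln\alpha}+o(1)$.
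\end{IEEEproof}

\begin{remark}
The time-sharing formula of Corollary~\ref{cor:two} does not extend to all triples with $\alpha=3$, because $C(3,1,1)>1/3$. For $\alpha\geq3$ and $p<\alpha\beta$, the exact capacity remains open outside the range of the first part of Corollary~\ref{cor:one}.
\end{remark}

\appendices

\section{Proof of Lemma~\ref{lem:cross}}\label{app:A}

We need one published result. The \emph{monotone coupling} of two distributions on $\mathbb Z$ is obtained by applying their quantile functions to one uniform random variable.

\begin{lemma}[{\cite[Theorem 8]{GRST}}]\label{lem:grst}
If $(U,V)$ is the monotone coupling of two finitely supported distributions on $\mathbb Z$, then
\[
H(U)+H(V)\leq H\big(\lfloor(U+V)/2\rfloor\big)+H\big(\lceil(U+V)/2\rceil\big).
\]
\end{lemma}

For even $p$, Lemma~\ref{lem:cross} can be deduced by applying the inequality of~\cite{KL} to the partial sums of the vectors. To treat all $p$, we represent the vectors by flows. We then apply Lemma~\ref{lem:grst} to the arcs in a random order, in which the rounding errors cancel. We may assume that $\cP$ and $\cQ$ are nonempty.

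\subsubsection{Flows}
Consider a directed multigraph on the vertices $0,\ldots,N$. It has a \emph{cell arc} from $j-1$ to $j+\beta-1$ for each cell $j$, and a \emph{slack arc} from $w-1$ to $w$ for each window $w$. The arcs that cross the cut between $w-1$ and $w$ are the slack arc of $w$ and the arcs of the cells in window $w$.

A \emph{flow of value $q$} assigns integers to the arcs so that the total across each of these $N$ cuts is $q$. Equivalently, the net outflow is $q$ at vertex $0$, $-q$ at vertex $N$, and zero elsewhere. Restriction to the cell arcs is a bijection from the nonnegative flows of value $q$ that are at most $1$ on the cell arcs onto $\cS_n(\beta,q)$.

Let $b_w=\max_{x\in\cP}x(w)$. Extend $x\in\cP$ to all arcs by putting $b_w-x(w)$ on the slack arc of $w$. Extend $y\in\cQ$ by putting $p-b_w-y(w)$ there. All these numbers are nonnegative, and $x+y$ is a flow of value $p$ for every $x\in\cP$ and $y\in\cQ$.

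\subsubsection{Rounding}
We generate random arrays $X,Y,X',Y'$, indexed by the arcs, by examining one arc at a time. A walker starts at vertex $0$, and the following steps are repeated until all arcs have been examined.
\begin{itemize}
\item If all arcs incident with the walker's vertex have been examined, the walker jumps to the smallest vertex that has an unexamined incident arc. Let $e$ be the first unexamined arc incident with the walker's vertex, in some fixed order.
\item Take the law of $x_e$ for a uniform $x\in\cP$, conditioned on agreeing with $X$ on the examined arcs. Take the corresponding law of $y_e$ for $\cQ$ and $Y$. Draw $(X_e,Y_e)$ from the monotone coupling of these two laws, and let $Z_e=X_e+Y_e$.
\item If the walker is at the tail of $e$, put $X'_e=\lceil Z_e/2\rceil$ and $Y'_e=\lfloor Z_e/2\rfloor$. If it is at the head, exchange these two values.
\item If $Z_e$ is odd, the walker crosses $e$. Otherwise it stays where it is.
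\end{itemize}
At the end, $X\in\cP$ and $Y\in\cQ$, so $Z$ is a flow of value $p$. Hence the number of odd arcs at a vertex is even, except that at $0$ and $N$ it has the parity of $p$.

The walker decomposes the odd arcs into trails, and it ends a trail only at a vertex with no odd arc left. If $p$ is even, all the trails are therefore closed. If $p$ is odd, the first trail leads from $0$ to $N$ and the others are closed. Now $X'_e-Y'_e$ is $1$ on an arc crossed forwards, $-1$ on an arc crossed backwards, and $0$ on the other arcs. So $X'-Y'$ is a flow of value $p\bmod2$.

Since $X'+Y'=Z$, it follows that $X'$ and $Y'$ are nonnegative flows of values $\lceil p/2\rceil$ and $\lfloor p/2\rfloor$. They are at most $1$ on the cell arcs, because $Z_e\leq2$ there. Consequently,
\begin{equation}\label{eq:A1}
H(X')+H(Y')\leq\log|\cS_n(\beta,\lceil p/2\rceil)|+\log|\cS_n(\beta,\lfloor p/2\rfloor)| .
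\end{equation}

\subsubsection{Entropy}
Let $e_i$ be the $i$-th examined arc, and let $\cH_i$ be the record of the first $i$ rounds. The record $\cH_{i-1}$ determines both $e_i$ and the direction of rounding on $e_i$. So Lemma~\ref{lem:grst} gives
\begin{equation}\label{eq:A2}
H(X_{e_i}\mid\cH_{i-1})+H(Y_{e_i}\mid\cH_{i-1})\leq H(X'_{e_i}\mid\cH_{i-1})+H(Y'_{e_i}\mid\cH_{i-1}).
\end{equation}
On every run of the procedure, the conditional probabilities of the values drawn for $X$ multiply to $1/|\cP|$. Taking logarithms and expectations gives $\sum_iH(X_{e_i}\mid\cH_{i-1})=\log|\cP|$. The same holds for $Y$ and $\cQ$.

Next, $X'_{e_i}$ is a function of $(X',\cH_{i-1})$, and $(\cH_{i-1},X'_{e_i})$ is a function of $\cH_i$. Therefore
\[
H(X'\mid\cH_{i-1})=H(X'_{e_i}\mid\cH_{i-1})+H(X'\mid\cH_{i-1},X'_{e_i})\geq H(X'_{e_i}\mid\cH_{i-1})+H(X'\mid\cH_i).
\]
Summing over $i$ gives $\sum_iH(X'_{e_i}\mid\cH_{i-1})\leq H(X')$, and the same holds for $Y'$. The sum of~\eqref{eq:A2} over $i$, together with~\eqref{eq:A1}, proves the lemma.\hfill$\blacksquare$

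\section{Proof of Theorem~\ref{th:one}}\label{app:B}

During $\alpha$ writes, the changed cells form a vector in $\cS_n(\beta,1)$, which carries at most $\gamma N$ bits. A code can exceed the rate $\gamma/\alpha$ only by storing additional information in the times of the changes. We show that freedom in these times forces boundaries, known from the state, that no long tile can cross. For large $\beta$, the boundaries cost more than the times provide.

We begin with two counting estimates. A \emph{run} of a set $S\subseteq[1:N]$ is a maximal interval in $S$, and $S^c=[1:N]\setminus S$. Define
\[
\psi(S)=\sum_{I\text{ a run of }S}\min\{1,\gamma|I|\}.
\]
For $x\in\cS_n(\beta,1)$ and a run $I$ of $S$, let $\nu_I$ be the length of the longest initial segment of $I$ that has no window covered by $x$. Put $\nu(S,x)=\sum_I\nu_I$.

\begin{lemma}\label{lem:tiles}
Suppose that $\beta\gamma\geq6$, and let $S\subseteq[1:N]$.
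\begin{enumerate}
\item At most $2^{\gamma N-\psi(S)-\psi(S^c)}$ vectors in $\cS_n(\beta,1)$ have each long tile contained in $S$ or in $S^c$.
\item $\sum_{x\in\cS_n(\beta,1)}2^{\gamma\nu(S,x)/2}\leq2^{\gamma N+\psi(S)}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $u_m$ be $\lambda^{-m}$ times the number of tilings of an interval of length $m$. The number in question is $\lambda^N\prod_Iu_{|I|}$, where $I$ ranges over the runs of $S$ and of $S^c$. So it suffices to show that $u_m\leq\max\{\lambda^{-m},1/2\}$.

For $m<\beta$, we have $u_m=\lambda^{-m}$. For $\beta\leq m<2\beta$, there are $z=m-\beta+2$ tilings, and
\[
u_m=\lambda^{2-\beta}\,z\lambda^{-z}\leq\frac{\lambda^{2-\beta}}{e\ln\lambda}\leq\frac{\lambda^2}{e}<\frac12 .
\]
Here we used $\lambda^{-\beta}=1-\lambda^{-1}\leq\ln\lambda$, and also $\lambda\leq64/63$, which follows from $\lambda^{-\beta}\leq2^{-6}$. For $m\geq2\beta$, the recursion $u_m=\lambda^{-1}u_{m-1}+\lambda^{-\beta}u_{m-\beta}$ is a convex combination, so $u_m<1/2$ by induction.

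2) Tile the positive integers from left to right, choosing short and long tiles independently with probabilities $\lambda^{-1}$ and $\lambda^{-\beta}$. Each tiling of $[1:N]$ occurs as an initial segment with probability $\lambda^{-N}$. Define $\nu_I$ for the random tiling as before. The sum in question is then at most $\lambda^N\,\E\prod_I\lambda^{\nu_I/2}$.

Condition on the tiles that begin before a run $I$. They determine $\nu_{I'}$ for all earlier runs $I'$. The conditional probability that $\nu_I\geq i$ is at most $\lambda^{-i}$, so the conditional mean of $\lambda^{\nu_I/2}$ is at most
\[
\sum_{i\geq0}(1-\lambda^{-1})\lambda^{-i/2}=1+\lambda^{-1/2}<2 .
\]
It is also at most $\lambda^{|I|}$. Removing the runs from right to left gives $\E\prod_I\lambda^{\nu_I/2}\leq2^{\psi(S)}$.
\end{IEEEproof}

Now fix an $(\alpha,\beta,1)$-constrained code of depth $1$ and rate $R$. Let $W_t=X_t\oplus X_{t+\alpha}$. This vector lies in $\cS_n(\beta,1)$, and it marks the cells that change during writes $t+1,\ldots,t+\alpha$. Define
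\begin{align*}
\Gamma&=\gamma N-\alpha nR,\\
G&=\avg{H(X_{t+1},\ldots,X_{t+\alpha-1}\mid X_t,X_{t+\alpha})},\\
\Delta_r&=\gamma N-\avg{H(W_{t+r-\alpha}\mid X_t)},\qquad r\in[0:\alpha].
\end{align*}
Our goal is to prove that $\Gamma\geq0$.

For a window $w$, let $\tau_t(w)$ be the least $i\in[1:\alpha]$ such that some trajectory with state $X_t$ at time $t$ has a change in $w$ on write $t+i$. If there is no such $i$, let $\tau_t(w)=\alpha$. Thus $\tau_t$ is a function of $X_t$, and
\begin{equation}\label{eq:quiet}
\text{window $w$ has no change on writes } t+\tau_t(w)-\alpha+1,\ \ldots,\ t+\tau_t(w)-1 .
\end{equation}
For the writes after $t$, this holds by minimality. Writes up to $t$ occur in~\eqref{eq:quiet} only if $\tau_t(w)<\alpha$. For these, we splice with a trajectory that changes $w$ on write $t+\tau_t(w)$ and use its legality. Put
\[
S_{t,r}=\{w:\tau_t(w)>r\}.
\]

\emph{Step 1: the cost of boundaries.} Fix $r\in[0:\alpha]$. By~\eqref{eq:quiet}, a window in $S_{t,r}$ has no change on writes $t+1,\ldots,t+r$, and a window in $S_{t,r}^c$ has none on writes $t+r-\alpha+1,\ldots,t$. So a long tile of $W_{t+r-\alpha}$ lies in $S_{t,r}$ if its cell changed by time $t$, and it lies in $S^c_{t,r}$ otherwise. The first part of Lemma~\ref{lem:tiles} now gives
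\begin{equation}\label{eq:B1}
\avg{\E\big[\psi(S_{t,r})+\psi(S_{t,r}^c)\big]}\leq\Delta_r .
\end{equation}
The same observation shows that $X_t$ and $W_{t+r-\alpha}$ determine both $X_{t+r-\alpha}$ and $X_{t+r}$. Hence
\[
H(X_{t+r-\alpha},\ldots,X_{t+r}\mid X_t)\leq H(W_{t+r-\alpha}\mid X_t)+H(X_{t+r-\alpha+1},\ldots,X_{t+r-1}\mid X_{t+r-\alpha},X_{t+r}).
\]
By Lemma~\ref{lem:avg}, the left side has average $\alpha nR$. Therefore
\begin{equation}\label{eq:B2}
\Delta_r\leq\Gamma+G .
\end{equation}

\emph{Step 2: the information in the times.} Suppose that window $w$ has a change on write $t+c$, where $c\in[1:\alpha]$. Applying~\eqref{eq:quiet} at times $t$ and $t+\alpha$ gives
\begin{equation}\label{eq:B3}
\tau_t(w)\leq c\leq\tau_{t+\alpha}(w).
\end{equation}
Given $X_t$ and $X_{t+\alpha}$, a changed cell therefore has at most $1+\delta$ possible times of change. Here $\delta$ is the minimum of $\tau_{t+\alpha}-\tau_t$ over the $\beta$ windows of its long tile. Since $\delta$ is a nonnegative integer, $\log(1+\delta)\leq\delta$. Bounding the minimum by the mean, we obtain
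\[
\beta G\leq\avg{\E\sum_{w\text{ covered by }W_t}\big(\tau_{t+\alpha}(w)-\tau_t(w)\big)}
=\avg{\E\sum_{w\text{ not covered by }W_t}\big(\tau_{t}(w)-\tau_{t+\alpha}(w)\big)}.
\]
The equality holds because, by shift invariance, the sum over all windows has average zero.

The term of an uncovered window $w$ is at most the number of $r\in[1:\alpha-1]$ such that $w\in S_{t,r}\cap S^c_{t+\alpha,r}$. For each such $r$, we claim that $w$ is counted by $\nu(S_{t,r},W_t)$ or by $\nu(S^c_{t+\alpha,r},W_t)$. If it is not, then its runs in $S_{t,r}$ and in $S^c_{t+\alpha,r}$ both contain a covered window to the left of $w$. Both runs then contain the last covered window $w^*$ to the left of $w$. This gives $\tau_{t+\alpha}(w^*)\leq r<\tau_t(w^*)$, which contradicts~\eqref{eq:B3}. We conclude that
\begin{equation}\label{eq:B4}
\beta G\leq\sum_{r=1}^{\alpha-1}\avg{\E\big[\nu(S_{t,r},W_t)+\nu(S^c_{t+\alpha,r},W_t)\big]}.
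\end{equation}

\emph{Step 3: comparison.} Apply~\eqref{eq:gibbs} and the second part of Lemma~\ref{lem:tiles} to $W_t$, first conditionally on $X_t$ and then conditionally on $X_{t+\alpha}$. This gives
\begin{align*}
H(W_t\mid X_t)+\tfrac\gamma2\,\E\,\nu(S_{t,r},W_t)&\leq\gamma N+\E\,\psi(S_{t,r}),\\
H(W_t\mid X_{t+\alpha})+\tfrac\gamma2\,\E\,\nu(S^c_{t+\alpha,r},W_t)&\leq\gamma N+\E\,\psi(S^c_{t+\alpha,r}).
\end{align*}
Add these inequalities, average over $t$, and sum over $r$. By~\eqref{eq:B4}, \eqref{eq:B1}, and~\eqref{eq:B2},
\[
\frac{\beta\gamma}{2}\,G\leq\sum_{r=1}^{\alpha-1}(\Delta_\alpha+\Delta_0+\Delta_r)\leq3(\alpha-1)(\Gamma+G).
\]
Since $G\geq0$ and $\beta\gamma\geq6(\alpha-1)$, it follows that $\Gamma\geq0$. Thus $R\leq\gamma(n+\beta-1)/(\alpha n)$, and letting $n\to\infty$ proves the theorem.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:asym}}\label{app:C}

Fix a code of depth $1$. By adding idle cells, we may assume that $n=g\beta$. Divide the cells into $g$ \emph{groups} of $\beta$ contiguous cells, and divide the first $T=K\alpha$ writes into $K$ \emph{blocks} of $\alpha$ consecutive writes. The \emph{profile} of a trajectory lists the number of changes of each cell in each block. It determines the state at the end of every block. By Lemma~\ref{lem:splice}, two trajectories with the same profile can be spliced at the end of any block, and the splice has that profile too.

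\subsubsection{Trajectories with a given profile}
Fix a profile and a group. Since $\beta=1$ or $p=1$, the group has at most one change on each write. Let $c_1<\cdots<c_\ell$ be the times of its changes. For the same reason, the profile determines $\ell$, as well as the block and the cell of each change. Let $a_i$ and $b_i$ be the least and the greatest value of $c_i$ among the trajectories with this profile.

Legality gives $c_{i+p}\geq c_i+\alpha$, so these two changes lie in different blocks. Splicing a trajectory with $c_i=b_i$ and a trajectory with $c_{i+p}=a_{i+p}$ shows that $a_{i+p}\geq b_i+\alpha$. Summing over each residue class of $i$ modulo $p$, we obtain
\[
\sum_{i=1}^{\ell}(b_i-a_i+\alpha)\leq p(T+\alpha).
\]
Let $\sigma>0$, and put $\kappa=(\sigma/e)\,e^{-(\alpha-1)/\sigma}$. The inequality $y\leq(\sigma/e)e^{y/\sigma}$ gives $b_i-a_i+1\leq\kappa\,e^{(b_i-a_i+\alpha)/\sigma}$. A trajectory is determined by its profile and the times $c_i$ in all groups. Hence a profile with $L$ changes in total belongs to at most
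\begin{equation}\label{eq:C1}
\kappa^L\,e^{gp(T+\alpha)/\sigma}
\end{equation}
trajectories.

\subsubsection{Summing over the profiles}
Assume that $\kappa>1$. Let $Y=\sum_z\kappa^{z_1+\cdots+z_n}$, where $z$ ranges over the vectors of nonnegative integers whose sum in each window is at most $p$. We claim that
\begin{equation}\label{eq:C2}
Y\leq\Big(\frac{\kappa^p}{1-\kappa^{-1/\beta}}\Big)^{g+1}.
\end{equation}
For $\beta=1$, this follows from $Y=(1+\kappa+\cdots+\kappa^p)^n$. For $p=1$, let $\xi>1$ satisfy $\xi^{-1}+\kappa\xi^{-\beta}=1$. Then~\eqref{eq:kraft} gives $Y\leq\xi^N\leq\xi^{\beta(g+1)}$. Since $\xi^\beta\geq\kappa$, we have $\xi^\beta=\kappa/(1-\xi^{-1})\leq\kappa/(1-\kappa^{-1/\beta})$, and the claim follows.

By~\eqref{eq:C1}, $\prod_{i\leq T}M_i\leq Y^Ke^{gp(T+\alpha)/\sigma}$. Apply~\eqref{eq:C2}, and let $K$ and then $g$ tend to infinity. This gives
\begin{align*}
\alpha\beta\,C(\alpha,\beta,p)&\leq p\log\kappa+\frac{p\alpha}{\sigma}\log e-\log(1-\kappa^{-1/\beta})\\
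&=p\log\frac{\sigma}{e}+\frac p\sigma\log e-\log(1-\kappa^{-1/\beta}).
\end{align*}
Finally, choose $\sigma=\alpha/(\ln\alpha-2\ln\ln\alpha)$. For large $\alpha$, we have $\kappa\geq(\ln\alpha)/e$, so the last two terms tend to zero. Since $\log\sigma=\log(\alpha/\ln\alpha)+o(1)$, the theorem follows.\hfill$\blacksquare$

\begin{thebibliography}{10}

\bibitem{JBL}
A.~Jiang, J.~Bruck, and H.~Li, ``Constrained codes for phase-change memories,'' in \emph{Proc. IEEE Inf. Theory Workshop}, Dublin, Ireland, 2010.

\bibitem{RS}
R.~L. Rivest and A.~Shamir, ``How to reuse a `write-once' memory,'' \emph{Inf. Control}, vol.~55, 1982.

\bibitem{QYS}
M.~Qin, E.~Yaakobi, and P.~H. Siegel, ``Time-space constrained codes for phase-change memories,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013. Theorem numbers refer to arXiv:1207.4530.

\bibitem{ELM}
Y.~M. Chee, M.~Horovitz, A.~Vardy, V.~K. Vu, and E.~Yaakobi, ``Endurance-limited memories: Capacity and codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~3, 2022.

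\bibitem{HR}
S.~Halevy and R.~M. Roth, ``Parallel constrained coding with application to two-dimensional constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~5, 2002.

\bibitem{TER}
I.~Tal, T.~Etzion, and R.~M. Roth, ``On row-by-row coding for 2-D constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.

\bibitem{AZ}
R.~Ahlswede and Z.~Zhang, ``Coding for write-efficient memory,'' \emph{Inf. Comput.}, vol.~83, 1989.

\bibitem{KL}
B.~Klartag and J.~Lehec, ``Poisson processes and a log-concave Bernstein theorem,'' \emph{Studia Math.}, vol.~247, 2019.

\bibitem{GRST}
N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali, ``Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality,'' \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, vol.~22, 2021. Theorem numbers refer to arXiv:1905.04038.

\bibitem{Bar}
A.~Barvinok, ``Brunn--Minkowski inequalities for contingency tables and integer flows,'' \emph{Adv. Math.}, vol.~211, 2007.

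\end{thebibliography}

\end{document}
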